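\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{defn*}{Definition}

\title{The Degree Threshold for Relaxed Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(k,\ell)$-coloring of a graph has $k$ independent color classes and $\ell$ further classes, whose connected components we wish to keep small. Berke and Szab\'o introduced the least maximum degree $\Delta(k,\ell)$ at which these components can no longer be kept bounded, and left its determination open. We prove that $\Delta(k,\ell)=k+2\sqrt{k\ell}+O(\ell)$. For every fixed $\ell$, this gives the threshold up to an additive constant. When $k/\ell$ is large, we also show that complete graphs are the worst case below the transition window, while components of linear size can be forced above it.

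The proof uses a version of Haxell's theorem on independent transversals in which many vertices are taken from each part.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph, and let $k\ge0$ and $\ell\ge1$ be integers. A \emph{$(k,\ell)$-coloring} of $G$ is a partition of its vertices into possibly empty sets $I_1,\dots,I_k,R_1,\dots,R_\ell$, where $I_1,\dots,I_k$ are independent. The sets $R_1,\dots,R_\ell$ are the \emph{relaxed classes}. The \emph{clustering} of the coloring is the largest number of vertices in a connected component of one of the graphs $G[R_i]$.

Let $m_{k,\ell}(G)$ be the least clustering of a $(k,\ell)$-coloring of $G$, and put
\[
m_{k,\ell}(n,\Delta)=\max\{m_{k,\ell}(G): G\text{ has }n\text{ vertices and maximum degree at most }\Delta\}.
\]
This function is nondecreasing in $n$ and in $\Delta$. The \emph{degree threshold} $\Delta(k,\ell)$ is the least $\Delta$ for which $m_{k,\ell}(n,\Delta)$ is unbounded as $n\to\infty$. Without relaxed classes, $k$ colors suffice for all graphs of maximum degree $k-1$ and fail for $K_{k+1}$. Thus $\Delta(k,\ell)-k$ measures how much the relaxed classes contribute.

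\subsection{Previous results}

The case $k=0$ is known as clustered coloring. Alon, Ding, Oporowski and Vertigan~\cite{ADOV} used line graphs of regular graphs of large girth to show that $\Delta(0,\ell)\le4\ell-2$. Haxell, Szab\'o and Tardos~\cite{HST} proved that $\Delta(0,\ell)\ge3\ell$, so that $\Delta(0,2)=6$, and they improved the factor $3$ slightly for large $\ell$. Linial, Matou\v{s}ek, Sheffet and Tardos~\cite{LMST} showed that maximum degree $4\ell-1$ can force components of linear size.

Colorings with classes of both kinds were introduced by Berke and Szab\'o~\cite{BS}. Their main result is that $\Delta(1,1)=4$. They also proved the general bounds
\[
k+3\ell\le\Delta(k,\ell)\le2k+4\ell-2,
\]
and left open the problem of determining $\Delta(k,\ell)$. To our knowledge, the asymptotic value of $\Delta(k,\ell)-k$ as $k\to\infty$ has not been found for any fixed $\ell$.

A related line of work concerns proper colorings with nearly $\Delta$ colors. Reed~\cite{Reed} bounded the chromatic number in this range by splitting the graph into near-cliques and vertices with sparse neighborhoods. Molloy and Reed~\cite{MR} showed that colorability is governed by local obstructions down to about $\Delta-\sqrt\Delta$ colors. With fewer colors the decision problem is NP-complete~\cite{EHK}. Rabern~\cite{Rabern} and King~\cite{King} used independent transversals to remove one vertex from every maximum clique. Here we work with about $\Delta-2\sqrt\Delta$ colors, and a single clique may have to lose about $2\sqrt\Delta$ vertices.

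\subsection{Our results}

Define
\[
U(k,\ell)=k+2\ell-2+\left\lceil2\sqrt{\ell(k+\ell)}\right\rceil .
\]
The line graph arguments of~\cite{ADOV,LMST}, applied to bipartite graphs with different degrees on the two sides, give the following upper bound.

\begin{prop}\label{prop:upper}
For all $k\ge0$ and $\ell\ge1$ we have $\Delta(k,\ell)\le U(k,\ell)$. Moreover, $m_{k,\ell}(n,U(k,\ell)+1)=\Omega(n)$, where the implied constant depends on $k$ and $\ell$.
\end{prop}

Our main theorem shows that, for one relaxed class, this bound is tight up to an additive constant.

\begin{thm}\label{thm:one}
There is an integer $k_0$ such that the following holds for all integers $k\ge k_0$ and $0\le c\le2\sqrt k-6$. Every graph $G$ of maximum degree at most $k+c$ has a vertex set $R$ such that $G-R$ is $k$-colorable and every component of $G[R]$ is a clique on at most $c+1$ vertices.
\end{thm}

In particular, for all large $k$,
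\[
k+\left\lfloor2\sqrt k\right\rfloor-5\ \le\ \Delta(k,1)\ \le\ k+\left\lceil2\sqrt{k+1}\right\rceil .
\]
The set $R$ is supplied by the next lemma.

\begin{lem}\label{lem:quota}
Let $H$ be a graph with vertex partition $V_1,\dots,V_r$, and let $j_i$, $b_i$ and $b$ be positive integers with $b_i\le b$. Suppose that, for each $i$, all vertices of $V_i$ have degree less than $b_i$, and $|V_i|\ge j_ib_i+b$. Then $H$ has an independent set $I$ with $|I\cap V_i|=j_i$ for every $i$.
\end{lem}

\begin{rem*}
When all $j_i=1$, this is a slightly weaker form of Haxell's theorem~\cite{Haxell01}. Splitting $V_i$ into $j_i$ parts and applying her theorem would require about $2j_ib$ vertices. It is the removal of this factor $2$ that allows us to match Proposition~\ref{prop:upper}.
\end{rem*}

Theorem~\ref{thm:one} extends to any number of relaxed classes, and the resulting clustering is exactly optimal.

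\begin{thm}\label{thm:many}
If $k\ge k_0\ell$ and $c$ is an integer with $0\le c\le2\sqrt{k\ell}-7\ell$, then
\[
m_{k,\ell}(n,k+c)=\left\lceil\frac{c+1}{\ell}\right\rceil\qquad\text{for every }n>k+c.
\]
\end{thm}

\begin{cor}\label{cor:threshold}
For all $k\ge0$ and $\ell\ge1$ we have $\Delta(k,\ell)=k+2\sqrt{k\ell}+O(\ell)$, with an absolute implied constant.
\end{cor}

For $k\ge\ell$ we have $U(k,\ell)+1\le k+2\sqrt{k\ell}+3\ell$. Hence, for fixed $k\ge k_0\ell$ and $n\to\infty$,
\[
m_{k,\ell}(n,k+c)=
\begin{cases}
\lceil(c+1)/\ell\rceil, & 0\le c\le2\sqrt{k\ell}-7\ell;\\
\Theta(n), & c\ge2\sqrt{k\ell}+3\ell.
\end{cases}
\]
The clustering thus passes from that of a complete graph to linear size within a window of width $10\ell$. We do not locate the threshold inside this window. Conjecture~\ref{conj:exact} proposes its exact value.

\subsection{Notation and tools}

We write $N(v)$ for the neighborhood of $v$ and $N[v]=N(v)\cup\{v\}$, adding the graph as a subscript when necessary. For a vertex set $X$, let $N[X]=\bigcup_{v\in X}N[v]$. An edge \emph{leaves} $X$ if exactly one of its ends is in $X$.

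We use the symmetric Lov\'asz Local Lemma and two forms of Chernoff's bound (see~\cite{AS}). A binomial variable of mean $\lambda$ is at most $\lambda/2$ with probability at most $e^{-\lambda/8}$. If $Y$ is a sum of independent variables with values in $[0,1]$, then $\mathbb E\,2^Y\le e^{\mathbb EY}$, and so
\begin{equation}\label{eq:chernoff}
\Pr(Y\ge2\,\mathbb EY+t)\le2^{-t}\qquad(t\ge0).
\end{equation}
We also need two coloring theorems.

\begin{thm}[Lov\'asz~\cite{Lovasz}]\label{thm:lovasz}
Let $\Delta_1,\dots,\Delta_\ell$ be nonnegative integers with $\sum_i(\Delta_i+1)\ge\Delta+1$. The vertices of any graph of maximum degree at most $\Delta$ can be partitioned into $\ell$ sets, the $i$th of which induces maximum degree at most $\Delta_i$.
\end{thm}

\begin{thm}[Haxell~\cite{Haxell04}]\label{thm:strong}
Let $s$ be a positive integer and let $H$ have maximum degree at most $s/3$. For every partition of $V(H)$ into parts of size at most $s$, there is a proper $s$-coloring of $H$ in which no color is repeated within a part.
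\end{thm}

\section{Forcing a large component}

Bipartite graphs with prescribed degrees $a,b\ge2$ on their two sides and arbitrarily large girth exist by~\cite{FLSUW}. For the linear bound we use the following special case of~\cite[Corollary~4.3]{LMST}, which is proved there for the bipartite configuration model.

\begin{lem}[\cite{LMST}]\label{lem:sparse}
For all integers $a,b\ge2$ and every $\delta>0$ there is $\beta>0$ with the following property. For every sufficiently large multiple $n$ of $ab$, there is a bipartite multigraph $B$ with $n$ edges and degrees $a$ and $b$ on its two sides, in which every set of at most $\beta|V(B)|$ vertices induces average degree at most $2+2\delta$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Split $\lceil2\sqrt{\ell(k+\ell)}\rceil$ into two positive integers $x,y$ that differ by at most one. Then $xy=\lfloor(x+y)^2/4\rfloor\ge\ell(k+\ell)$. Put $a=k+\ell+x$ and $b=\ell+y$. Since $ab-(k+\ell)b-\ell a=xy-\ell(k+\ell)$, we have
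\begin{equation}\label{eq:count}
1-\frac ka\ge\ell\left(\frac1a+\frac1b\right).
\end{equation}

Let $B$ be a bipartite multigraph with $n$ edges and degrees $a$ and $b$ on its two sides. Its line graph has $n$ vertices and maximum degree at most $a+b-2=U(k,\ell)$. In a $(k,\ell)$-coloring of the line graph, each independent class is a matching of $B$, and so has at most $n/a$ edges. By~\eqref{eq:count}, some relaxed class has at least $n/a+n/b=|V(B)|$ edges, and therefore contains a cycle of $B$. The clustering is thus at least the girth of $B$, which can be arbitrarily large.

Now replace $x$ by $x+1$. The degree bound becomes $U(k,\ell)+1$, and~\eqref{eq:count} becomes strict. Hence some relaxed class has at least $(1+2\delta)|V(B)|$ edges, where $\delta=\delta(k,\ell)>0$. One of its components, viewed as a subgraph of $B$, has average degree at least $2+4\delta$. If $B$ is given by Lemma~\ref{lem:sparse}, this component has more than $\beta|V(B)|\ge\beta n/a$ vertices, and at least as many edges. Values of $n$ not divisible by $ab$ are covered by adding isolated vertices to the line graph.
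\end{proof}

\section{Keeping components small}

To see where the bound $2\sqrt k$ comes from, suppose that $G$ is covered by disjoint cliques of size $k+j$. We must delete $j$ vertices from each clique, and each vertex has at most $c+1-j$ neighbors in other cliques. By Lemma~\ref{lem:quota}, we can avoid all edges between deleted vertices of different cliques if $k\ge j(c+1-j)+c+1$. The worst case is $j\approx c/2$, where this condition becomes approximately $c\le2\sqrt k$.

In general we have to work with near-cliques, and we must show that the graph left after the deletion is $k$-colorable. The decomposition into near-cliques, the pairing of nonadjacent vertices inside them, and the use of repeated colors around the remaining vertices follow the method of Reed~\cite{Reed}. We prove the versions we need.

Until Subsection~\ref{sec:many}, let $k$ be sufficiently large, let $0\le c\le2\sqrt k-6$, and put
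\[
\Delta=k+c,\qquad d=k^{0.6},\qquad h=k^{0.95}.
\]
Asymptotic notation refers to $k\to\infty$, and all implied constants are absolute. Every graph of maximum degree at most $\Delta$ is an induced subgraph of a $\Delta$-regular graph, and the conclusion of Theorem~\ref{thm:one} passes to induced subgraphs. We therefore assume that $G$ is $\Delta$-regular.

\subsection{Near-cliques}

For two vertices $u,v$, let $\rho(u,v)=|N[u]\setminus N[v]|$. By regularity this is half the size of the symmetric difference of $N[u]$ and $N[v]$. Hence $\rho$ is symmetric and satisfies the triangle inequality.

\begin{defn*}
A vertex $v$ is \emph{dense} if $N(v)$ contains at most $d\Delta$ nonadjacent pairs.
\end{defn*}

For a dense vertex $v$ we have
\begin{equation}\label{eq:dense}
\sum_{u\in N[v]}\rho(u,v)\le2d\Delta .
\end{equation}
The left-hand side also counts the edges leaving $N[v]$.

Choose a maximal family $v_1,v_2,\dots$ of dense vertices with $\rho(v_i,v_{i'})>\Delta/2$ whenever $i\ne i'$. Define
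\[
D_i=\{u:\rho(u,v_i)\le\Delta/100\},\qquad S=V(G)\setminus\bigcup_iD_i .
\]

\begin{claim}\label{clm:structure}
The sets $D_i$ are pairwise disjoint, and no vertex of $S$ is dense. Moreover, for each $i$:
\begin{enumerate}
\item[(a)] $|D_i|=k+O(d)$, and $O(dk)$ edges leave $D_i$;
\item[(b)] every $u\in D_i$ has at most $k/90$ neighbors outside $D_i$ and at most $k/90$ non-neighbors in $D_i$;
\item[(c)] every $u\notin D_i$ has at least $k/110$ neighbors outside $D_i$ and at least $k/110$ non-neighbors in $D_i$.
\end{enumerate}
\end{claim}

\begin{proof}
Disjointness follows from the triangle inequality. If $u$ is dense, then by maximality $\rho(u,v_i)\le\Delta/2$ for some $i$. The set $N[u]\cap N[v_i]$ has more than $\Delta/2$ elements. By~\eqref{eq:dense}, one of them, say $w$, satisfies $\rho(w,u)+\rho(w,v_i)\le8d$. Thus $\rho(u,v_i)\le8d\le\Delta/100$, and $u\in D_i$.

By~\eqref{eq:dense}, at most $200d$ vertices of $N[v_i]$ lie outside $D_i$. Every vertex of $D_i\setminus N[v_i]$ sends at least $0.99\Delta$ edges to $N[v_i]$, so there are at most $3d$ such vertices. Hence $D_i$ and $N[v_i]$ differ in $O(d)$ vertices, which together with~\eqref{eq:dense} gives (a). It also follows that, for every vertex $u$, both $|N[u]\setminus D_i|$ and $|D_i\setminus N[u]|$ equal $\rho(u,v_i)+O(d)$. This gives (b) and (c).
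\end{proof}

Two nonadjacent vertices of $D_i$ can share a color. Among the matchings in the complement of $G[D_i]$ with at most $\max\{0,|D_i|-k\}$ edges, choose a largest one, $M_i$. Put
\[
\mu_i=|M_i|,\qquad j_i=\max\{0,\ |D_i|-\mu_i-k\}.
\]
Both numbers are $O(d)$. If $j_i>0$, then $\mu_i<|D_i|-k$, so $M_i$ is a maximum matching in the complement of $G[D_i]$. A vertex of $D_i$ is \emph{unmatched} if it belongs to no pair of $M_i$.

\subsection{Choosing the relaxed class}

\begin{prop}\label{prop:delete}
There is a set $R$, consisting of exactly $j_i$ unmatched vertices from each $D_i$, such that every component of $G[R]$ is a clique on at most $c+1$ vertices.
\end{prop}

\begin{proof}
Fix $i$ with $j_i>0$, and write $j=j_i$ and $\mu=\mu_i$. Then $|D_i|=k+j+\mu$. Since $M_i$ is a maximum matching, the $k+j-\mu$ unmatched vertices form a clique. Also, for each pair of $M_i$, at most one unmatched vertex is nonadjacent to both members of the pair. Otherwise we could replace that pair by two pairs.

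Let $V_i$ be the set of unmatched vertices that have a neighbor in every pair of $M_i$. Then
\[
|V_i|\ge k+j-2\mu\ge k/2 .
\]
Every vertex of $V_i$ has at least $(k+j-\mu-1)+\mu$ neighbors in $D_i$. It therefore has at most
\[
e_i=c+1-j
\]
neighbors outside $D_i$. In particular, $0\le e_i\le c$ and $j\le c+1$.

Next we bound $\mu$. Each of the $2\mu$ matched vertices has at most $k/90$ non-neighbors in $V_i$. By averaging, some $v\in V_i$ is nonadjacent to at most $\mu/3$ matched vertices. Counting the neighbors of $v$ in $D_i$ gives
\[
k+c\ge k+j+\mu-1-\mu/3,
\]
that is, $2\mu\le3e_i$. Since $(j+3)+e_i=c+4$, we also have
\[
(j+3)e_i+c+1\le\frac{(c+4)^2}{4}+c+1<\frac{(c+6)^2}{4}\le k .
\]
Together these bounds yield
\[
|V_i|\ge k+j-3e_i\ge j(e_i+1)+(c+1).
\]

Let $H$ be the graph on the union of the sets $V_i$ with $j_i>0$, whose edges are the edges of $G$ between different sets. Lemma~\ref{lem:quota} applies with $b_i=e_i+1$ and $b=c+1$. It gives an independent set $R$ of $H$ with $|R\cap V_i|=j_i$. The components of $G[R]$ are the cliques $R\cap V_i$, and $j_i\le c+1$.
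\end{proof}

\subsection{Coloring the rest of the graph}

The next proposition completes the proof of Theorem~\ref{thm:one}.

\begin{prop}\label{prop:color}
If $R$ consists of exactly $j_i$ unmatched vertices from each $D_i$, then $G-R$ is $k$-colorable.
\end{prop}

Form a simple graph $F$ from $G$ as follows. For each $i$, identify the two vertices in every pair of $M_i$, and then add all missing edges inside the image $Q_i$ of $D_i$. Vertices of $R$ and of $S$ take part in no identification, and $F[S]=G[S]$. A proper coloring of $F-R$ gives a proper coloring of $G-R$, so it suffices to color $F-R$. The construction and Claim~\ref{clm:structure} give the following properties.
\begin{enumerate}
\item[(F1)] Each $Q_i$ is a clique of size $k+O(d)$, with $|Q_i\setminus R|\le k$, and $O(dk)$ edges leave it.
\item[(F2)] Vertices of $S$ have degree at most $k+c$. Vertices of $Q_i$ have at most $k/45$ neighbors outside $Q_i$.
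\item[(F3)] Every vertex outside $Q_i$ has at least $k/120$ non-neighbors in $Q_i$.
\end{enumerate}
For a vertex of $S$, property (F3) follows from Claim~\ref{clm:structure}(c) and $\mu_i=O(d)$. For a vertex of another clique it follows from (F1) and (F2).

A clique $Q_i\setminus R$ may need all $k$ colors, so we must prevent any color from being blocked on the whole clique by outside neighbors.

\begin{defn*}
A vertex $w\notin Q_i$ is \emph{heavy for $Q_i$} if $|N_F(w)\cap Q_i|\ge h$. The graph $F^+$ is obtained from $F$ by joining every two vertices that are heavy for a common clique.
\end{defn*}

Each vertex is heavy for $O(k/h)$ cliques, and each clique has $O(dk/h)$ heavy vertices. Thus every vertex receives $O(dk^2/h^2)=O(k^{0.7})$ new edges. In particular, $F^+$ has maximum degree at most $2k$. We first check that the neighborhoods of vertices in $S$ are still sparse.

\begin{claim}\label{clm:pairs}
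For every $v\in S$, the set $N_F(v)$ contains at least $k^{1.54}$ pairs that are nonadjacent in $F^+$.
\end{claim}

\begin{proof}
Call such pairs \emph{good}. The set $N_F(v)$ is the image of $N_G(v)$ under a map that is at most two-to-one.

Suppose first that $|N_G(v)\cap D_i|\ge h/2$ for some $i$. In $F$, the vertex $v$ has at least $h/4$ neighbors in $Q_i$, and by Claim~\ref{clm:structure}(c) it has at least $k/220$ neighbors outside $Q_i$. Of the pairs with one neighbor of each kind, $O(dk)$ are edges of $F$ and $O(k^{1.7})$ are new edges of $F^+$. This leaves $\Omega(k^{1.95})$ good pairs.

We may now assume that $|N_G(v)\cap D_i|<h/2$ for every $i$. Let $A=N_G(v)\setminus S$, and let $B$ be the set of vertices in $N_G(v)\cap S$ that are heavy for some clique.

\emph{Case 1: $|A|\ge d/4$.} The image of $A$ has at least $d/8$ vertices. Let $u\in Q_i$ be one of them. The set $N_F(v)\setminus Q_i$ has at least $(\Delta-h/2)/2$ elements, and at most $k/45+O(k^{0.7})$ of them are adjacent to $u$ in $F^+$. So $u$ lies in at least $k/3$ good pairs. The total is at least $dk/48=\Omega(k^{1.6})$.

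\emph{Case 2: $|A|<d/4\le|B|$.} Let $u\in B$ be heavy for $Q_i$. In $G$, the vertex $u$ has at least $h$ neighbors in $D_i$, and fewer than $h/2$ of them lie in $N_G[v]$. Hence $\rho(u,v)\ge h/2$, and so $u$ has at least $h/2$ non-neighbors in $N_G(v)$. Discard those that lie in $A$ and those joined to $u$ by a new edge. At least $h/3$ remain, and each forms a good pair with $u$. The total is at least $dh/24=\Omega(k^{1.55})$.

\emph{Case 3: $|A|,|B|<d/4$.} As $v$ is not dense, $N_G(v)$ contains more than $d\Delta$ nonadjacent pairs. At most $d\Delta/2$ of them meet $A\cup B$, and all the others are good.
\end{proof}

Put $q=\lfloor k^{0.99}\rfloor$. We use the first $q$ colors to create repetitions around the vertices of $S$.

\begin{claim}\label{clm:partial}
There is a proper partial coloring of $F$ with colors $1,\dots,q$ such that:
\begin{enumerate}
\item[(i)] for every $v\in S$, at least $c+1$ colors appear at least twice on $N_F(v)$;
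\item[(ii)] for every $i$ and every color $x\le q$, at least $k/130$ vertices of $Q_i$ have no $F$-neighbor of color $x$ outside $Q_i$.
\end{enumerate}
\end{claim}

\begin{proof}
Choose random sets $W_1,\dots,W_q$ by placing each vertex in each set independently with probability $1/k$. Let $W$ be their union. Vertices belong to $W$ independently, each with probability at most $q/k=o(1)$. Give $u$ the color $x$ if $x$ is the least index with $u\in W_x$ and no $F^+$-neighbor of $u$ belongs to $W_x$. This partial coloring is proper in $F^+$.

Fix $v\in S$. Let $f\ge k^{1.54}$ be the number of good pairs in $N_F(v)$, and let $f_u\le2k$ be the number of those containing $u$. The variable
\[
Y=\sum_{u\in W\cap N_F(v)}\frac{f_u}{2k}
\]
has mean $o(f/k)$, and at most $2kY$ good pairs meet $W$. Apply~\eqref{eq:chernoff} with $t=f/(8k)$. With probability $1-\exp(-\Omega(k^{0.54}))$, at least $f/2$ good pairs avoid $W$.

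Now expose $W_1,\dots,W_q$ in order. Call $x$ \emph{successful} if color $x$ appears at least twice on $N_F(v)$, or if fewer than $f/2$ good pairs avoid $W_1\cup\dots\cup W_{x-1}$. This is determined by $W_1,\dots,W_x$. For a good pair $\{u,w\}$ that avoids the earlier sets, consider the event
\[
W_x\cap\bigl(N_F(v)\cup N_{F^+}(u)\cup N_{F^+}(w)\bigr)=\{u,w\}.
\]
It has probability at least $k^{-2}(1-1/k)^{6k}\ge e^{-7}k^{-2}$, and it causes both $u$ and $w$ to receive color $x$. These events are disjoint for distinct pairs. Therefore, conditioned on any choice of the earlier sets, $x$ is successful with probability at least $\frac12e^{-7}k^{-0.46}$.

The number of successful colors thus stochastically dominates a binomial variable of mean $\Omega(k^{0.53})$. As $c+1\le2\sqrt k$, there are at least $c+1$ successful colors with probability $1-\exp(-\Omega(k^{0.53}))$. When at least $f/2$ good pairs avoid $W$, every successful color appears at least twice on $N_F(v)$. Hence (i) fails at $v$ with probability at most $\exp(-\Omega(k^{0.53}))$.

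Next fix $i$ and $x$. Let $Z_{i,x}$ be the sum of $|N_F(w)\cap Q_i|/h$ over the vertices $w\in W_x\setminus Q_i$ that are not heavy for $Q_i$. This is a sum of independent variables with values in $[0,1]$, and its mean is $O(d/h)=o(1)$ by (F1). By~\eqref{eq:chernoff},
\[
\Pr(Z_{i,x}\ge k^{0.04})\le2^{1-k^{0.04}} .
\]
Suppose that $Z_{i,x}<k^{0.04}$. Then the non-heavy vertices of color $x$ outside $Q_i$ have fewer than $k^{0.99}$ neighbors in $Q_i$ altogether. Since the coloring is proper in $F^+$, at most one vertex that is heavy for $Q_i$ has color $x$. By (F3), at least $k/120-k^{0.99}\ge k/130$ vertices of $Q_i$ have no neighbor of color $x$ outside $Q_i$, as (ii) requires.

For each $v\in S$, take as a bad event the failure of (i) at $v$. For each $i$, take as a bad event that $Z_{i,x}\ge k^{0.04}$ for some $x$. Each bad event has probability at most $\exp(-k^{0.03})$. It is determined by the random choices within distance two in $F^+$ of one vertex, namely $v$ or a fixed vertex of $Q_i$, and these vertices are distinct for distinct events. So each bad event is mutually independent of all but $O(k^4)$ others. By the Local Lemma, there is an outcome in which none of them occurs.
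\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:color}]
Take the coloring from Claim~\ref{clm:partial} and erase the colors on $R$. Property (ii) still holds. From now on all adjacencies refer to $F$. We extend the coloring to $F-R$ in three steps.

First we make each of the colors $1,\dots,q$ appear on every clique $Q_i$. Treat the colors one at a time. When color $x$ is treated, consider the cliques $Q_i$ on which it does not appear. For each of them, let $P_i$ be the set of uncolored vertices of $Q_i\setminus R$ that have no neighbor of color $x$ and have fewer than $h$ neighbors outside $Q_i$.

No new vertex has yet received color $x$, so (ii) applies to this color. The clique $Q_i$ contains at most $q$ colored vertices, $O(d)$ vertices of $R$, and $O(dk/h)$ vertices with at least $h$ outside neighbors. Hence
\[
|P_i|\ge k/130-o(k)\ge2\lceil h\rceil .
\]
Apply Lemma~\ref{lem:quota} to the graph on $\bigcup_i P_i$ formed by the edges between different sets $P_i$, taking one vertex from each set and $b_i=b=\lceil h\rceil$. Give color $x$ to the resulting independent set. The coloring remains proper.

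After the first step, each $Q_i\setminus R$ has exactly $q$ colored vertices, and so has at most $k-q$ uncolored ones. Consider the graph on all these uncolored vertices formed by the edges between different cliques. Its maximum degree is at most $k/45\le(k-q)/3$. By Theorem~\ref{thm:strong}, it has a proper coloring with colors $q+1,\dots,k$ in which no color is repeated within a clique. This colors all of $\bigcup_iQ_i\setminus R$ properly.

Finally, color the remaining vertices of $S$ greedily. Each $v\in S$ has at most $k+c$ neighbors. By (i), they include $c+1$ disjoint pairs, each carrying at most one color. Thus at most $k-1$ colors appear on $N_F(v)$, and a color is always available for $v$.
\end{proof}

\subsection{Several relaxed classes}\label{sec:many}

We may assume that $k_0\ge13$.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
In any $(k,\ell)$-coloring of $K_{k+c+1}$, at least $c+1$ vertices belong to relaxed classes. This gives the lower bound.

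For the upper bound, write $k=k_1+\dots+k_\ell$ with $k_i\ge\lfloor k/\ell\rfloor\ge k_0$ for $1\le i\le\ell$. Let $c'=\lfloor c/\ell\rfloor$, so that $c'+1=\lceil(c+1)/\ell\rceil$. Then $\sum_{i=1}^{\ell}(k_i+c'+1)\ge k+c+1$. By Theorem~\ref{thm:lovasz}, any graph of maximum degree at most $k+c$ splits into induced subgraphs $G_1,\dots,G_\ell$, where $G_i$ has maximum degree at most $k_i+c'$. Moreover,
\[
c'\le2\sqrt{k/\ell}-7\le2\sqrt{k_i}-6 .
\]
Theorem~\ref{thm:one} gives each $G_i$ a $(k_i,1)$-coloring with clustering at most $c'+1$. Use disjoint sets of colors for the different subgraphs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Proposition~\ref{prop:upper} gives $\Delta(k,\ell)\le k+2\sqrt{k\ell}+4\ell$. If $k\ge k_0\ell$, then Theorem~\ref{thm:many} gives $\Delta(k,\ell)>k+2\sqrt{k\ell}-7\ell$. If $k<k_0\ell$, then $\sqrt{k\ell}=O(\ell)$, and the trivial bound $\Delta(k,\ell)\ge k$ suffices.
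\end{proof}

\section{Independent sets with quotas}

It remains to prove Lemma~\ref{lem:quota}. We adapt Haxell's exchange argument~\cite{Haxell01}. Haxell, Szab\'o and Tardos~\cite{HST} gave a related adaptation for transversals with small components. The argument keeps a list of vertices waiting to enter the independent set. Every waiting vertex that is blocked brings a new part into play, so these vertices cost at most one additional neighborhood per part, however large the numbers $j_i$ are.

\begin{proof}[Proof of Lemma~\ref{lem:quota}]
Let $I_0$ be a largest independent set with $|I_0\cap V_i|\le j_i$ for all $i$. Suppose that equality fails somewhere, say $|I_0\cap V_1|<j_1$. Let $\mathcal I$ be the family of independent sets $I$ with $|I\cap V_i|=|I_0\cap V_i|$ for every $i$. For a set $T$ of indices, write $V_T=\bigcup_{i\in T}V_i$.

Given $I\in\mathcal I$ and a sequence of vertices $x_1,\dots,x_t$, where $t\ge0$, define
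\[
T_0=\{1\},\qquad T_p=T_{p-1}\cup\{i:N(x_p)\cap I\cap V_i\ne\varnothing\}.
\]
We call the sequence a \emph{chain} for $I$ if every $x_p$ with $p<t$ has a neighbor in $I$, and
\begin{equation}\label{eq:chain}
x_p\in V_{T_{p-1}}\setminus N\bigl[(I\cap V_{T_{p-1}})\cup\{x_1,\dots,x_{p-1}\}\bigr]\qquad(1\le p\le t).
\end{equation}
By~\eqref{eq:chain}, the vertices of a chain are distinct, pairwise nonadjacent, and outside $I$. Also, if $x_p$ has a neighbor in $I$, then $T_p$ is strictly larger than $T_{p-1}$.

The \emph{signature} of a chain is
\[
\bigl(|N(x_1)\cap I|,\dots,|N(x_t)\cap I|,\infty\bigr).
\]
Among the finitely many pairs consisting of a set $I\in\mathcal I$ and a chain for $I$, choose one with lexicographically least signature.

Suppose that $t=0$ or that $x_t$ has a neighbor in $I$. Then $|T_t|\ge t+1$, and so
\[
\bigl|N[(I\cap V_{T_t})\cup\{x_1,\dots,x_t\}]\bigr|\le\sum_{i\in T_t}j_ib_i+tb<\sum_{i\in T_t}|V_i| .
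\]
Hence the chain can be extended by another vertex. This decreases its signature, a contradiction.

Thus $t\ge1$ and $I\cup\{x_t\}$ is independent. Let $V_i$ be the part containing $x_t$. The maximality of $I_0$ implies that $i\ne1$. Since $i\in T_{t-1}$, there is an index $p$ with $1\le p<t$ and $i\in T_p\setminus T_{p-1}$. Choose $y\in N(x_p)\cap I\cap V_i$, and put
\[
I'=(I\setminus\{y\})\cup\{x_t\}\in\mathcal I .
\]

The sets $I$ and $I'$ agree on $V_{T_{p-1}}$. The vertex $x_t$ is adjacent to none of $x_1,\dots,x_p$. The vertex $y$ is adjacent to none of $x_1,\dots,x_{p-1}$, because $i\notin T_{p-1}$. Consequently, each of $x_1,\dots,x_{p-1}$ has the same neighbors in $I'$ as in $I$, while $x_p$ has one fewer. The sets $T_0,\dots,T_{p-1}$ are unchanged, so $x_1,\dots,x_p$ is a chain for $I'$ with a smaller signature. This contradiction proves the lemma.
\end{proof}

\section{Concluding remarks and open problems}

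\paragraph{The exact threshold.}
Our bounds on $\Delta(k,1)$ differ by at most $7$ for large $k$. Part of this gap comes from the additive term in Lemma~\ref{lem:quota} and from the vertices discarded in Proposition~\ref{prop:delete}. There is a further loss because our relaxed class has no edges between different near-cliques, whereas bounded clustering would allow such edges to join the near-cliques into small trees. We expect the upper bound to be exact.

\begin{conjecture}\label{conj:exact}
For all $k\ge0$ and $\ell\ge1$,
\[
\Delta(k,\ell)=k+2\ell-2+\left\lceil2\sqrt{\ell(k+\ell)}\right\rceil .
\]
\end{conjecture}

The formula agrees with the known values $\Delta(0,1)=2$, $\Delta(1,1)=4$ and $\Delta(0,2)=6$. It predicts $\Delta(2,1)=6$ and $\Delta(0,3)=10$.

\paragraph{Many relaxed classes.}
Corollary~\ref{cor:threshold} determines $\Delta(k,\ell)-k$ asymptotically whenever $\ell=o(k)$. When $\ell$ is comparable to $k$, its error term is as large as its main term. In that range Conjecture~\ref{conj:exact} predicts that $\Delta(k,\ell)$ is asymptotic to $(\sqrt{k+\ell}+\sqrt\ell)^2$.

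\paragraph{Inside the window.}
For fixed $k\ge k_0\ell$, the function $m_{k,\ell}(n,\Delta)$ is bounded or linear in $n$ for all but $O(\ell)$ values of $\Delta$. Does any intermediate growth rate occur? A natural candidate is $\Delta=U(k,\ell)$ when equality holds in~\eqref{eq:count}, for example when $\ell=1$ and $k+1$ is a square. There the counting argument only forces a relaxed class to contain a cycle of the underlying bipartite graph.

\end{document}
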